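\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\hat{\mathbb C}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\bf Schwarzian differential equations and differentially algebraic functions with finitely many critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}
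\maketitle

\begin{figure}[b]
\rule[-2.5truemm]{5cm}{0.1truemm}\\[2mm]
{\footnotesize {\it Mathematics Subject Classification (2020)}: Primary 34M05; Secondary 30D35, 30D45, 34M15.\par
{\it Key words and phrases.} algebraic differential equation, Schwarzian differential equation, elliptic function, Yosida class, critical value.\par}
\end{figure}

\begin{quotation}
\noindent{\bf Abstract:} We prove a Malmquist--Yosida theorem for algebraic differential equations of arbitrary order and arbitrary form. If a meromorphic solution belongs to a Yosida class and has finitely many critical values, then it is an elliptic function of $\int h^{1/q}dz$, where $h$ is a small function and $q\in\{1,2,3,4,6\}$. Unless it is an elliptic function of a polynomial, it is a rational function of a solution of one of four Schwarzian differential equations with small coefficients. The autonomous cases of these equations are the four canonical types solved by Liao and Wu. Criteria for hypertranscendence follow.
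\end{quotation}

\section{Introduction}

For a nonconstant meromorphic function $f$, the Schwarzian derivative
$$S(f,z)=\frac{f'''}{f'}-\frac32\left(\frac{f''}{f'}\right)^2$$
has a double pole at every critical point of $f$, multiple poles included, and is holomorphic elsewhere. This makes it the natural differential expression for functions with few singular values, as in Nevanlinna's description of the Riemann surfaces with finitely many logarithmic branch points \cite{Nev}. In particular, the autonomous Schwarzian differential equation
\begin{equation}\label{aut}
S(f,z)^p=R_0(f),
\end{equation}
with $R_0$ rational, confines the critical values of $f$ to the poles of $R_0$.

Ishizaki \cite{Ish} reduced the equations \eqref{aut} that have a transcendental meromorphic solution to six canonical types. Liao and Wu \cite{LW} solved five of them, and the last was settled in \cite{LWZZ}. Four types lead to elliptic functions.

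\begin{thmA}[\cite{LW,CLW}]
The transcendental meromorphic solutions of the first four canonical types of \eqref{aut} are elliptic functions. They are the nonconstant solutions of the binomial equations $(v')^q=P(v)$, where $c\ne0$, the $\tau_j$ are distinct, and
$$\begin{array}{lll}
q=2,& p=1,& P=c(v-\tau_1)(v-\tau_2)(v-\tau_3)(v-\tau_4),\\
q=3,& p=3,& P=c(v-\tau_1)^2(v-\tau_2)^2(v-\tau_3)^2,\\
q=4,& p=2,& P=c(v-\tau_1)^2(v-\tau_2)^3(v-\tau_3)^3,\\
q=6,& p=3,& P=c(v-\tau_1)^3(v-\tau_2)^4(v-\tau_3)^5.
\end{array}$$
\end{thmA}

Non-autonomous Schwarzian equations are treated in \cite{Ish,HJ,Liu}. For the equations $P(f,f^{(n)})=0$, the meromorphic solutions were determined in \cite{ELN,ENZ,Mar}. In all these results the shape of the equation is prescribed, and information on the critical points or poles is read off from it.

We go in the opposite direction. Call $f$ \emph{differentially algebraic} if it satisfies some equation $\Omega(z,f,f',\dots,f^{(n)})=0$ with a nonzero polynomial $\Omega$, and \emph{hypertranscendental} otherwise. Must a differentially algebraic function with finitely many critical values come from a Schwarzian equation, whatever equation it was known to satisfy? We show that it must in the classes which Yosida \cite{Yos} and Steinmetz \cite{StY} introduced as the natural extension of the elliptic functions.

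For $\beta>-1$, the \emph{Yosida class} $\cY_\beta$ consists of the meromorphic functions $f$ for which the family
$$f_a(z)=f(a+|a|^{-\beta}z),\qquad |a|\ge1,$$
is normal in $\C$ and has no constant limit. The limits of $f_a$ as $a\to\infty$ are the \emph{limit functions} of $f$. Elliptic functions, which are always taken to be nonconstant, belong to $\cY_0$. The main results are the following.

\begin{thm}\label{main}
Let $f\in\cY_\beta$ be differentially algebraic and have finitely many critical values. Then there are an elliptic function $\varphi$, an integer $q\in\{1,2,3,4,6\}$ and a differentially algebraic meromorphic function $h$ such that
\begin{equation}\label{form}
f=\varphi(\zeta),\qquad (\zeta')^q=h,\qquad T(r,h)=o(T(r,f)).
\end{equation}
If $q=1$, then $\zeta$ is a polynomial. If $q\ge2$, then $f=R(u)$, where $R$ is rational and $u$ is a meromorphic solution of
\begin{equation}\label{concl}
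(u')^q=h(z)P(u)\quad\text{and}\quad \bigl(S(u,z)-Q(z)\bigr)^p=h(z)^{2p/q}R_0(u).
\end{equation}
Here $P$, $p$ and $R_0$ are as in Theorem~A, and $Q=S(\zeta,z)$ is meromorphic with $T(r,Q)=o(T(r,f))$.
\end{thm}

A function of the form \eqref{form} is differentially algebraic whenever $h$ is. So Theorem \ref{main} gives a characterization.

\begin{corollary}
A function in $\cY_\beta$ with finitely many critical values is differentially algebraic if and only if it has the form \eqref{form} with $h$ differentially algebraic.
\end{corollary}

\begin{remark}
For constant $h$ we have $Q=0$, and \eqref{concl} gives the equations of Theorem~A. In general $h$ need not be rational (Example \ref{ex-trans}). The conclusion fails if $f$ is not differentially algebraic (Example \ref{ex-hyper}), or if infinitely many critical values are allowed (Example \ref{ex-inf}).
\end{remark}

For the limit functions a weaker hypothesis suffices.

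\begin{thm}\label{limit}
Let $f\in\cY_\beta$ be differentially algebraic. Suppose that the values of $f$ at its critical points $z$ have only finitely many limit points as $z\to\infty$. Then $f$ has an elliptic limit function $\varphi$, and every elliptic limit function of $f$ has the form $\varphi(cz+c')$.
\end{thm}

The last result needs no assumption on growth or on critical values. It says that half of the Riemann surface of an elliptic function determines the global form of a solution.

\begin{thm}\label{half}
Let $f$ be a differentially algebraic meromorphic function. Suppose that $f\circ\psi=\varphi$, where $\varphi$ is elliptic and $\psi$ is holomorphic and univalent in a half-plane. Then $f=\varphi(\zeta)$, where $h=(\zeta')^q$ is meromorphic in $\C$ for some $q\in\{1,2,3,4,6\}$, and $f$ is transcendental over $\C(h,h',\dots)$. Any other elliptic function with the same property has the form $\varphi(cz+c')$.
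\end{thm}

\begin{remark}
Functions in $\cY_\beta$ have no asymptotic values, so Theorem \ref{main} does not apply to entire functions. Whether an analogous statement holds for all functions with finitely many singular values is left open.
\end{remark}

Several ideas in the proofs are borrowed. The use of limit functions is due to Yosida and Steinmetz. Ritt \cite{Ritt} proved hypertranscendence of Poincar\'e functions by showing that a differential equation can have only a few symmetries, and Lemmas \ref{minimal} and \ref{unique} rest on the same principle. Lemma \ref{disjoint} is in the spirit of Steinmetz's theorem on composite solutions \cite{StF}. The space of inverse branches is modelled on the laminations of \cite{LM}, and Lemma \ref{touch} is a planar version of a standard argument on isolated invariant sets \cite{Con}. Lemma \ref{aux} uses the auxiliary functions of transcendence theory, which were applied to foliations in \cite{BM}.

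\section{Preliminaries}

We write $D(a,r)$ for a Euclidean disc and $\dist$ for the chordal distance. Positive constants are denoted by $c$ and $C$. Throughout, $V\subset\Ch$ is a finite set containing $\infty$ and at least one other point, and $B=\Ch\setminus V$. We use the following classical facts.
\begin{itemize}
\item A subharmonic function bounded above in a half-plane has a Riesz measure with finite Green potential. The same is true of the spherical area measure of a quotient of bounded holomorphic functions. Lebesgue measure has infinite Green potential.
\item (Ritt--Raudenbush \cite{Kap}) In a ring of differential polynomials over a Noetherian differential $\mathbb Q$-algebra, every radical differential ideal is a finite intersection of prime differential ideals.
\item (Sierpi\'nski \cite[\S47]{Kur}) A continuum is not a finite or countable union of two or more disjoint nonempty closed sets.
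\end{itemize}

A \emph{Yosida family} is a compact, translation invariant family $\cH$ of nonconstant meromorphic functions in $\C$ whose critical values lie in $V$.

\begin{lemma}\label{geom}
In a Yosida family the following hold, with uniform constants.
\begin{itemize}
\item[(i)] For some $\delta>0$, each component of the preimage of a chordal disc of radius $\delta$ has diameter at most $1$. The members have no asymptotic values, are coverings over $B$, and take every value in every disc of some fixed radius. For fixed $w$, the number of $w$-points of a member $F$ in a unit disc, with multiplicity, and the integral of $\log^+(1/\dist(F,w))$ over a unit disc are bounded.
\item[(ii)] If $F_n\to F$ and $F$ has local degree $k\ge2$ at $z_0$, then for large $n$ the function $F_n$ has exactly one critical point near $z_0$, of local degree $k$. If moreover $G_n\to G$ and $F=G\circ\psi$ with $\psi$ affine, then on any given disc $F_n=G_n\circ\psi_n$ for large $n$, where $\psi_n$ is univalent and $\psi_n\to\psi$.
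\item[(iii)] If $F,G\in\cH$ and $F=G\circ\psi$ with $\psi$ locally univalent in $D(a,r)$, then $c\le|\psi'|\le C$ in $D(a,r-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If the first assertion failed, a limit of translates would be constant on a nondegenerate continuum. The other assertions follow from the first and from compactness.

(ii) Near $z_0$, the function $F_n$ has $k-1$ critical points, counted with multiplicity. Their values lie in $V$, so they equal $F(z_0)$. As this value is taken only $k$ times near $z_0$, the critical points coincide. Hence $G_n^{-1}\circ F_n$ has a univalent branch close to $\psi$ near every point, and these branches fit together.

(iii) By equicontinuity and (i), $\psi$ maps discs of a fixed small radius into sets of diameter at most $1$. This gives the upper bound. A limit of such maps is nonconstant, and hence locally univalent by Hurwitz's theorem. This gives the lower bound.
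\end{proof}

\begin{lemma}\label{pot}
Let $g\not\equiv0$ be meromorphic in a half-plane or in $\C$, and suppose that the integrals of $\log^+|g|$ over unit discs are bounded.
\begin{itemize}
\item[(i)] In a half-plane, there is no $r_0$ such that every disc of radius $r_0$ contains more zeros than poles of $g$.
\item[(ii)] In $\C$, we have $N(r,1/g)\le N(2r,g)+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
If there were such an $r_0$, the mean of $\log|g|$ over $D(z,r_0)$ would be bounded above in a half-plane and would have Laplacian at least $c>0$. This is impossible. For (ii), average Jensen's formula over the radii between $r$ and $2r$.
\end{proof}

For a local inverse $z(w)$ of a meromorphic function $F$ we put
$$A=\frac{z_{ww}}{z_w}=-\frac{F''}{(F')^2}.$$
This expression is unchanged by affine transformations of $z$. We call a Yosida family \emph{differentially algebraic} if one nonzero differential polynomial over $\C[w]$ annihilates $A$ for all its members. Each member is then differentially algebraic. A Yosida family is \emph{minimal} if the translates of every member are dense in it.

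\begin{lemma}\label{disjoint}
Let $G$ belong to a minimal Yosida family $\cM$, and let $\psi$ be holomorphic in a half-plane $H$, with $\psi'$ and $1/\psi'$ bounded. Let $\Omega_1,\dots,\Omega_s$ be differential polynomials with constant coefficients such that the $\Omega_j[G]$ are linearly independent over $\C$. If $n_1,\dots,n_s$ are bounded and holomorphic in $H$ and
$$\sum_j n_j\cdot(\Omega_j[G]\circ\psi)=0,$$
then all the $n_j$ vanish identically.
\end{lemma}

\begin{proof}
Suppose not, and discard the $n_j$ that vanish identically. Let $H$ be the upper half-plane. The Green function with a fixed pole is comparable to $1/r$ on $D(ir,r/2)$. So the spherical areas of the quotients $n_i/n_j$ over this disc are $O(r)$. Hence there are discs $D(a_k,k)\subset H$ over which all these areas tend to $0$.

A family of functions with small spherical area is normal. Along a subsequence, each $(n_i/n_j)(a_k+z)$ therefore tends to a constant in $\Ch$. We may also assume that $G(\psi(a_k)+z)\to G_\infty\in\cM$ and, by Liouville's theorem, that $\psi(a_k+z)-\psi(a_k)\to cz$ with $c\ne0$. Divide the relation by a dominant $n_j$ and pass to the limit. This gives $\sum c_j\Omega_j[G_\infty]=0$ with constants $c_j$, not all zero. By minimality $\sum c_j\Omega_j[G]=0$, a contradiction.
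\end{proof}

\begin{lemma}\label{minimal}
The members of a minimal, differentially algebraic Yosida family $\cM$ are elliptic.
\end{lemma}

\begin{proof}
We first show that if $F_1,F_2\in\cM$ and $F_1=F_2\circ\psi$ in a half-plane $H$, with $\psi'$ and $1/\psi'$ bounded, then $\psi$ is affine. After shrinking $H$, all derivatives of $\psi'$ are bounded.

Let $\Omega[F_2]=0$ be an equation with constant coefficients, of least order $n$ and then of least degree. By the chain rule, for any function $U$ and a local inverse $\psi^{-1}$,
$$\Omega[U\circ\psi^{-1}]\circ\psi=\sum_j n_j\,\Omega_j[U].$$
Here the $\Omega_j$ have constant coefficients, and the $n_j$ are bounded holomorphic functions in $H$ that are linearly independent over $\C$. The left side vanishes for $U=F_1$. Expand the $\Omega_j[F_1]$ in a basis of their span and apply Lemma \ref{disjoint} with the identity map. We get $\Omega_j[F_1]=0$ for all $j$. These equations are autonomous, so $F_1(\psi^{-1}(z)+t)$ solves $\Omega=0$ for all small $t$.

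Differentiate at $t=0$. Then $F_2'\lambda$, where $\lambda=\psi'\circ\psi^{-1}$, solves the linearized equation at $F_2$. Thus
$$\sum_{i=0}^n\tilde\Omega_i[F_2]\,\lambda^{(i)}=0,\qquad \tilde\Omega_n[F_2]=F_2'\,\frac{\partial\Omega}{\partial F^{(n)}}[F_2]\ne0.$$
The functions $\lambda^{(i)}\circ\psi$ are bounded and holomorphic in $H$. A second application of Lemma \ref{disjoint} gives a nontrivial linear equation with constant coefficients for $\lambda$. So $\lambda$ is an exponential polynomial.

Now $\chi=\psi^{-1}$ satisfies $\chi'=1/\lambda$ and $F_1\circ\chi=F_2$. If $\lambda$ had a zero, then $\chi\to\infty$ along a path ending at this zero, and $F_1$ would have an asymptotic value. Hence $\lambda=ce^{az}$. If $a\ne0$, then $\chi$ has a finite limit along a ray, and $F_2$ has an asymptotic value. So $a=0$ and $\psi$ is affine.

Fix $F\in\cM$. We claim that every locally univalent solution of $F\circ\psi=F$ in a sufficiently large disc extends to a locally univalent entire function. Otherwise there are solutions $\psi_n$ in discs with radii tending to $\infty$, each having no locally univalent continuation across some boundary point $z_n$. Translate the source so that the point at distance $2$ from $z_n$ on the radius becomes $0$, and translate the target so that its image becomes $0$. By Lemma \ref{geom}(iii), a subsequence converges to a relation $F_1=F_2\circ\psi$ of the kind just considered. So $\psi$ is affine. By Lemma \ref{geom}(ii), $\psi_n$ then continues across $z_n$ for large $n$. This contradiction proves the claim.

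By Lemma \ref{geom}(iii), such entire solutions are affine and form a group of Euclidean motions. This group is discrete. By minimality, the points $a$ for which $F(z+a)$ lies in a given neighbourhood of $F$ are relatively dense in $\C$. By Lemma \ref{geom}(ii), the group therefore has a relatively dense orbit. It thus contains a lattice of translations, and $F$ is elliptic.
\end{proof}

Let $\varphi$ be elliptic and let $\zeta$ be a branch of $\varphi^{-1}$. Then $\eta=dw/d\zeta$ is an algebraic function of $w$. Let $A$ lie in a differential field containing $\C(w,\eta)$, and put
$$\partial=\eta\,\frac d{dw},\qquad b=\eta A+\frac{d\eta}{dw},\qquad L=\C(b,\partial b,\partial^2b,\dots).$$
If $A=z_{ww}/z_w$, then $\partial=d/d\zeta$ and $b=z_{\zeta\zeta}/z_\zeta$. We say that $\zeta$ \emph{splits} $A$ if $w$ is transcendental over $L$. In that case $L$ is linearly disjoint over $\C$ from every finite extension of $\C(w)$, because $\C$ is algebraically closed.

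\begin{lemma}\label{unique}
Let $A$ be differentially algebraic over $\C(w)$. If branches $\zeta_1,\zeta_2$ of the inverses of two elliptic functions both split $A$, then $\eta_2/\eta_1$ is constant.
\end{lemma}

\begin{proof}
Put $k=\C(w,\eta_1,\eta_2)$ and $\lambda=\eta_2/\eta_1$. Then $\partial_2=\lambda\partial_1$ and $b_2=\lambda b_1+\partial_1\lambda$. By linear disjointness, $kL_2$ has a derivation $\sigma$ that is zero on $k$ and equals $\partial_2$ on $L_2$. It commutes with $\partial_2$, and hence with $\partial_1$. From $\sigma b_2=\partial_2b_2$ we obtain
$$\sigma b_1=\partial_1(\lambda b_1+\partial_1\lambda).$$

Let $\Omega(b_1,\dots,\partial_1^nb_1)=0$ be a relation with constant coefficients, of least order and degree. Applying $\sigma$ gives a linear equation of order $n+2$ for $\lambda$. Its coefficients lie in $L_1$, and the leading one is nonzero. Since $k$ and $L_1$ are linearly disjoint, $\lambda$ satisfies a nontrivial linear equation with constant coefficients. So $\lambda$ is an entire function of $\zeta_1$.

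But $\lambda$ is algebraic over a field of elliptic functions of $\zeta_1$. It therefore has only finitely many translates under their period lattice, and is itself doubly periodic. Hence it is constant.
\end{proof}

For an elliptic function $\varphi$, let $G_\varphi$ be the group of all affine maps that leave $\varphi$ invariant, and let $q\in\{1,2,3,4,6\}$ be the order of its group of linear parts. Write $\varphi=R\circ\pi$, where $\pi:\C\to\C/G_\varphi$ is the quotient map. The quotient is a torus if $q=1$ and a sphere otherwise. In the latter case $v=\pi(\zeta)$ satisfies, in a suitable coordinate, the binomial equation of Theorem~A with exponent $q$.

\begin{lemma}\label{descent}
Let $f$ be meromorphic and differentially algebraic, and let $\zeta$ be a local solution of $f=\varphi(\zeta)$ that splits $A=-f''/(f')^2$. Then $u=\pi(\zeta)$ extends to a holomorphic map $\C\to\C/G_\varphi$, and $h=(\zeta')^q$ extends to a meromorphic function in $\C$.
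\end{lemma}

\begin{proof}
We can continue $\zeta$ along every path that avoids the preimages under $f$ of the critical values of $\varphi$. Continuation along a loop gives a branch $\zeta^*$ that also splits $A$. By Lemma \ref{unique}, $\zeta^*=c\zeta+c'$. This affine map belongs to $G_\varphi$, so $u$ is single-valued. Its isolated singularities are removable because $R\circ u=f$. Finally, $h\,dz^q$ is the pull-back under $u$ of the meromorphic differential $d\zeta^q$ on $\C/G_\varphi$.
\end{proof}

We now introduce the space of inverse branches of a differentially algebraic Yosida family $\cH$. Fix $w_0\in B$. Let $\Gamma=\pi_1(B,w_0)$, with generators given by a bouquet of simple loops around the finite points of $V$. The set
$$\cK=\{F(a+z/F'(a)):F\in\cH,\ F(a)=w_0\}$$
is compact, and $|F'(a)|$ is bounded above and below. So Lemma \ref{geom} applies to the members of $\cK$.

A \emph{covering} is a compact connected Riemann surface $Y$ with a nonconstant holomorphic map $w:Y\to\Ch$ that is unbranched over $B$. Put $\cK_Y=\cK\times w^{-1}(w_0)$. For $x=(F,y)\in\cK_Y$, let $\Sigma_x$ be the normalized component of $\{(z,y'):F(z)=w(y')\}$ that contains $(0,y)$. It is a branched covering of the $z$-plane of bounded degree, and we give it the path metric $|dz|$.

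The points of $\Sigma_x$ over $w_0$ are called \emph{marked}. Renormalizing $F$ at a marked point $t$ gives an element $x_t\in\cK_Y$. Path lifting defines a continuous action of $\Gamma$ on $\cK_Y$, and the orbit of $x$ consists of the $x_t$.

The lifted bouquet is a graph whose vertices are the marked points. By Lemma \ref{geom}(i), its faces have bounded diameter and boundedly many sides, and each face contains one point over $V$. So the graph metric is comparable to the path metric, and a ball of radius $n$ has between $cn^2$ and $Cn^2$ vertices.

A closed invariant set is called \emph{connected} if it is not the union of two disjoint nonempty closed invariant sets. Equivalently, its suspension over the bouquet is a continuum. The word \emph{component} is used in the same sense. We record five facts.

\begin{itemize}
\item[(a)] \emph{Every nonempty closed invariant set contains a finite orbit.} Indeed, the closure of the translates of $F$ contains a minimal family, and Lemma \ref{minimal} applies. The finite orbits are those for which $F$ is elliptic. There are only countably many, as there are countably many coverings of $\Ch$ by tori branched over $V$.

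\item[(b)] Let $W_n$ be a union of components of $\Sigma_{x_n}$ over a disc of radius $r_n\to\infty$. \emph{Every weak limit of the normalized counting measures of the $x_t$, $t\in W_n$, is invariant.} This is because $W_n$ has at least $cr_n^2$ marked points, of which $O(r_n)$ lie near the boundary.

\item[(c)] Let $\mathcal A$ be a Borel subset of a closed invariant set $\cZ$. Suppose that for every $x\in\cZ$, only $o(r^2)$ marked points $t$ with $|z(t)|<r$ satisfy $x_t\in\mathcal A$. \emph{Then $\mu(\mathcal A)=0$ for every invariant probability measure $\mu$ on $\cZ$.} Indeed, let $B_n(x)$ be the ball of radius $n$ about the base point in the graph. The mass transport principle \cite{AL} gives
$$\mu(\mathcal A)=\int\sum_{t\in B_n(x),\ x_t\in\mathcal A}\frac1{|B_n(x_t)|}\,d\mu(x),$$
and the integrand tends boundedly to $0$.

\item[(d)] Let $\cR_Y$ be the ring of differential polynomials in $A$ whose coefficients are rational functions on $Y$ with poles over $V$ only. Each $g\in\cR_Y$ defines a meromorphic function on $\Sigma_x$. The inverse branches of $F$ are univalent in discs that avoid $V$, so Koebe's theorem gives $|g|\le C\dist(w,V)^{-C}$. By Lemma \ref{geom}(i), \emph{the norm of $g$, that is, its product over the sheets, satisfies the integral bound of Lemma \ref{pot}.}

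\item[(e)] Let $I(x)\subset\cR_Y$ be the prime differential ideal of the elements that vanish identically on $\Sigma_x$. The condition $g\in I(x)$ is closed and invariant. For a set $\cZ$, the ideal $I(\cZ)=\bigcap_{x\in\cZ}I(x)$ has finitely many minimal primes. Their quotient fields have finite transcendence degree over $\C(w)$, and we call the largest of these degrees $\dim\cZ$. \emph{Strictly enlarging a prime differential ideal lowers this degree.}
\end{itemize}

\begin{lemma}\label{touch}
Let $\cZ\subset\cK_Y$ be connected, let $\cZ'\ne\cZ$ be a closed invariant subset, and let $\cU$ be a neighbourhood in $\cZ$ of a component of $\cZ'$. Then there are $x\in\cZ\setminus\cZ'$, a half-plane $H$ and a component $W$ of $\Sigma_x$ over $H$ such that $x_t\in\cU$ for all marked points $t\in W$.
\end{lemma}

\begin{proof}
A component of $\cZ'$ is an intersection of invariant sets that are open and closed in $\cZ'$. So we may assume that $\cU$ is closed, and that $\cN=\cU\cap\cZ'$ is invariant and lies in the interior of $\cU$. Call a subset of $\Sigma_x$ \emph{good} if $x_t\in\cU$ for all its marked points $t$.

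Since $\cZ$ is connected, $\cN$ is not open. So there are $x_n\in\cZ\setminus\cZ'$ with good components over discs whose radii tend to $\infty$. Let $\nu\ge1$ be the largest integer such that, for some such sequence, the good components have total degree at least $\nu$. Keep the centres $a_n$ fixed, and let $r_n$ be the supremum of the radii with this property. If some $r_n$ is infinite, then $\Sigma_{x_n}$ is good and we are done. Otherwise let $W_n$ be the union of the good components over $D_n=D(a_n,r_n-1)$. Its degree is $\nu$ for large $n$.

We claim that for some $\ell$ and infinitely many $n$, the $\ell$-neighbourhood of $W_n$ is not good. Suppose the contrary, and let $W_n'$ be the union of the components over $D(a_n,r_n+1)$ that meet $W_n$. If $W_n'$ had degree $\nu$, it would lie within distance $2$ of $W_n$ and would be good, contrary to the choice of $r_n$. So $W_n'$ has further sheets. Lifting radii, we find a component over $D_n$ that is not in $W_n$ but comes within distance $5$ of it.

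Given $\rho$, choose a disc of radius $\rho$ in $D_n$ under the place where this happens. Over that disc there are the $\nu$ sheets of $W_n$, and a further component within distance $C(\rho)$ of $W_n$. For large $n$ all of these are good. As $\rho$ is arbitrary, this contradicts the maximality of $\nu$.

So there are marked points $t_n$ within distance $\ell$ of $W_n$ with $(x_n)_{t_n}\notin\cU$. They project to within distance $\ell$ of $\partial D_n$. Let $x$ be a limit point of $(x_n)_{t_n}$. Along a subsequence the renormalized discs converge to a half-plane $H$, and the $W_n$ yield a good component over $H$. If $x\in\cZ'$, then the orbit of $x$ meets $\cN$, and so $x\in\cN$. This is impossible, because $x$ is not in the interior of $\cU$.
\end{proof}

Let $O\subset\cK_Y$ be the finite orbit of $(\varphi,y)$, and let $\Lambda$ be the period lattice of $\varphi$. Let $Y'$ be the normalized component of the fibre product of $Y$ and $\C/\Lambda$ over $\Ch$ that contains $y'=(y,0)$. Let $O'\subset\cK_{Y'}$ be the orbit of $(\varphi,y')$. For $x\in\cK_{Y'}$ we have $F(z)=\varphi(\zeta)$ on $\Sigma_x$, with $\zeta$ defined modulo $\Lambda$. The function $b=z_{\zeta\zeta}/z_\zeta$ belongs to $\cR_{Y'}$.

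A \emph{defect} is a point of $\Sigma_x$ at which the local degree of $F$ at $z$ differs from that of $\varphi$ at $\zeta$. Away from the defects, $z$ is a locally univalent function of $\zeta$, so all $\partial^jb$ are holomorphic. At a defect, with $\tau=\zeta-\zeta_0$,
\begin{equation}\label{defect}
b=\tau^{-1}(c_0+c_1\tau^{1/e}+\cdots),\qquad c_0\ne0,
\end{equation}
for a fixed integer $e$. Only finitely many $\zeta_0$ modulo $\Lambda$ occur.

Put $\iota(x)=1$ if a face at the base point contains a defect, and $\iota(x)=0$ otherwise. This function is continuous by Lemma \ref{geom}(ii). If $\iota$ vanishes on the orbit of $x$, then $z(\zeta)$ is entire and locally univalent. It is affine by Lemma \ref{geom}(iii), so $b=0$ and $x\in O'$. Consequently
\begin{equation}\label{iota}
\text{an invariant measure $\mu$ is carried by $O'$ if and only if }\int\iota\,d\mu=0.
\end{equation}

\begin{lemma}\label{aux}
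Let $x\in\cK_{Y'}$, and suppose that $\zeta$ splits $A$ on $\Sigma_x$. Then $\Sigma_x$ has $o(r^2)$ defects over $D(0,r)$.
\end{lemma}

\begin{proof}
We may assume that there is a defect. Then $b$ is not constant, and $L$ has finite transcendence degree $d\ge1$ over $\C$. Put
$$s=1/b,\qquad \theta=\frac s{\partial s}\,\partial.$$
Give $s^{\pm1}$ and $1/\partial s$ weight $1$, and give $\partial^js$ weight $j+1$. Let $E_k\subset L$ be the span of the monomials in these elements of weight at most $k$. Then $\theta E_k\subset E_{k+C}$.

Repeated differentiation of the minimal equation for $s$ expresses $\partial^js$ as a fraction in $s,\dots,\partial^ds$. Its numerator has degree $O(j)$, and its denominator is a power, with exponent $O(j)$, of a fixed polynomial. Hence $\dim E_k=O(k^d)$.

We first show that for every $l\ge0$ some element of $E_{Ck}$ equals $\tau^l+O(\tau^{2k})$ at all defects simultaneously, with $C$ independent of $k$ and $l$. For $l\ge2k$ we take $0$. By \eqref{defect}, at each defect
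$$\tau=\sum_{i\ge0}\gamma_is^{1+i/e},$$
with constants $\gamma_i$ that depend on the defect. We have $\theta s^\alpha=\alpha s^\alpha$ and $\theta\tau=s/\partial s\in L$. By Lagrange interpolation there is a polynomial $p_i$ of degree at most $i$, independent of the defect, such that
$$X_i:=p_i(\theta)\frac s{\partial s}=\gamma_is^{1+i/e}+\text{higher powers of }s.$$
Consider a term $\gamma_{i_1}\cdots\gamma_{i_l}s^\alpha$ of $\tau^l$ with $\alpha=l+(i_1+\dots+i_l)/e<2k$. It is the leading term of $X_{i_1}\cdots X_{i_l}\in E_{Ck}$. Another interpolation polynomial in $\theta$, of degree at most $2ek$, keeps this term and removes all others of order less than $2k$. Summing over the terms proves the assertion.

Put $\chi=1/(w-w_0)$. At the defects over a given $\zeta_0$, it is a fixed power series in $\tau$. So there are $\chi_{i,\zeta_0}\in E_{Ck}$ with $\chi^i=\chi_{i,\zeta_0}+O(\tau^{2k})$ at all these defects.

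Now let $\lambda_0,\dots,\lambda_{n-1}$ range over the polynomials in $b,\partial b,\dots$ of weight at most $k$, where $\partial^jb$ has weight $j+1$. These $n$-tuples form a space of dimension at least $cnk^d$. The conditions
$$\sum_i\lambda_i\chi_{i,\zeta_0}=0\quad\text{for all }\zeta_0$$
are equations in $E_{Ck}$, so they amount to at most $Ck^d$ linear conditions. Hence there is a nontrivial solution for a suitable $n$ that does not depend on $k$.

The function $g=\sum\lambda_i\chi^i$ is not identically zero, because $w$ is transcendental over $L$. Since $\lambda_i=O(\tau^{-k})$, it vanishes to order at least $k$ at every defect. Its poles lie at marked points and have order less than $n$. Apply Lemma \ref{pot}(ii) to the norm of $g$. If $n_{\rm def}(r)$ is the number of defects over $D(0,r)$, we get
$$k\,n_{\rm def}(r)\le Cnr^2+O(1).$$
As $k$ is arbitrary, the lemma follows.
\end{proof}

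\section{Proof of main results}

Theorems \ref{main} and \ref{limit} are consequences of the following rigidity property.

\begin{prop}
For every covering $Y$, every nonempty connected closed invariant set $\cZ\subset\cK_Y$ contains exactly one finite orbit. This orbit carries every invariant probability measure on $\cZ$.
\end{prop}

\begin{proof}
We use induction on $d=\dim\cZ$, for all $Y$ at once. If $d=0$, then $\cZ$ is finite and there is nothing to prove. Let $d\ge1$. In Steps 1--3 we assume that $\fp=I(\cZ)$ is prime, and we let $K$ be the quotient field of $\cR_Y/\fp$.

\medskip
\noindent\emph{Step 1. Let $O\subset\cZ$ be a finite orbit, with $Y'$, $O'$ and $\zeta$ as above, and write $K\otimes_{\C(Y)}\C(Y')=K_1\times\dots\times K_m$ with fields $K_i$. Then $\zeta$ splits $A$ in some $K_i$.}

Let $\fq_i$ be the kernel of $\cR_{Y'}\to K_i$. As $\cR_{Y'}$ is finite and flat over $\cR_Y$, we have $\bigcap\fq_i=\fp\cR_{Y'}$. Suppose that the assertion is false. Then for each $i$ there is a relation
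\begin{equation}\label{rel}
g_i+g_{i1}(w-w_0)+\dots+g_{is}(w-w_0)^s\in\fq_i,\qquad g_i\notin\fq_i,
\end{equation}
whose coefficients are polynomials in $b,\partial b,\dots$ over $\C$.

By integral dependence, each ideal $\fq_i+g_i\cR_{Y'}$ contains an element of $\cR_Y\setminus\fp$. So does $I(O)$, because $\dim O=0<d$. Let $g_*\in\cR_Y\setminus\fp$ be the product of these elements.

Let $\tilde\cZ$ be the component containing $O'$ of the preimage of $\cZ$ in $\cK_{Y'}$. Every nonempty open and closed invariant subset of this preimage projects onto $\cZ$. So there are finitely many components, and $\tilde\cZ$ projects onto $\cZ$. The set
$$\tilde\cZ'=\{x\in\tilde\cZ:g_*\in I(x)\}$$
is therefore a proper closed invariant subset of $\tilde\cZ$. It contains $O'$ and has dimension less than $d$. Let $\cC$ be its component containing $O'$. By the induction hypothesis, $\int\iota\,d\mu=0$ for all invariant probability measures $\mu$ on $\cC$. Given $\varepsilon>0$, compactness yields a closed neighbourhood $\cU$ of $\cC$ such that $\int\iota\,d\mu<\varepsilon$ for all invariant probability measures on $\cU$.

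Lemma \ref{touch} gives $x\in\tilde\cZ\setminus\tilde\cZ'$ and a component $W$ over a half-plane $H$ with $x_t\in\cU$ for all marked $t\in W$. By (b), there is $r_0$ such that over every disc of radius $r_0$ in $H$, the number of defects of $W$ is at most $C\varepsilon$ times the number of its marked points.

The prime ideal $I(x)$ contains some $\fq_i$. It does not contain $g_i$, since it does not contain $g_*$. By \eqref{rel}, $g_i$ vanishes at every marked point of $W$. Its poles lie at defects and have bounded order. If $\varepsilon$ is small, the norm of $g_i$ from $W$ to $H$ thus has more zeros than poles in every disc of radius $r_0$. This contradicts (d) and Lemma \ref{pot}(i).

\medskip
\noindent\emph{Step 2. There is only one finite orbit.}

There is at least one by (a). Let $O_1$ and $O_2$ be two. Embed the fields given by Step 1 in an algebraic closure of $K$. By Lemma \ref{unique}, the corresponding quotient $\eta_2/\eta_1$ is constant. On $O_j$ we have $b_j=0$, that is, $A=-\eta_j^{-1}d\eta_j/dw$, and $O_j$ consists of all branches of this algebraic function over $Y$. The two functions coincide, so $O_1=O_2$. We call this orbit $O$.

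\medskip
\noindent\emph{Step 3. Every invariant probability measure on $\cZ$ is carried by $O$.}

By (c), it suffices to show that for each $x\in\cZ$ the normalized counting measures of the $x_t$ with $|z(t)|<r$ concentrate on $O$ as $r\to\infty$. If $I(x)\ne\fp$, the closure of the orbit of $x$ is connected and has dimension less than $d$. The assertion then follows from (b) and the induction hypothesis.

If $I(x)=\fp$, then $x$ embeds $K$ in a field of germs, and the lifts of $x$ to $\cK_{Y'}$ give all extensions of this embedding to the fields $K_i$. By Step 1, $\zeta$ splits $A$ for one of these lifts. The assertion now follows from Lemma \ref{aux}, (b) and \eqref{iota}.

\medskip
\noindent\emph{Step 4. The general case.}

Let $\fp_1,\dots,\fp_n$ be the minimal primes of $I(\cZ)$, and put $\cZ_j=\{x\in\cZ:\fp_j\subset I(x)\}$. These closed invariant sets cover $\cZ$. A component of $\cZ_j$ either has the ideal $\fp_j$ or has dimension less than $d$. So the Proposition holds for it.

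For a finite orbit $O$, let $\cZ(O)$ be the union of those components of $\cZ_1,\dots,\cZ_n$ that contain $O$. The sets $\cZ(O)$ are closed and invariant, and they cover $\cZ$. They are pairwise disjoint, since a nonempty intersection $\cZ(O_1)\cap\cZ(O_2)$ contains a finite orbit, which must equal both $O_1$ and $O_2$. There are countably many of them by (a). Sierpi\'nski's theorem, applied to the suspension of $\cZ$, shows that $\cZ=\cZ(O)$ for a single $O$. The assertion on measures holds for each of the finitely many components that make up $\cZ(O)$, and hence for $\cZ$.
\end{proof}

\subsection{Proof of Theorem \ref{limit}}

Choose $V$ to contain the limit points of the critical values, and let $\cH$ be the set of limit functions of $f$. It is compact, and it is translation invariant because $\beta>-1$. By Hurwitz's theorem it is a Yosida family. It is topologically connected, being the decreasing intersection of the closures of the connected sets $\{f_a:|a|\ge r\}$.

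The field $\C(z,f,f',\dots)$ has finite transcendence degree. It contains $w=f$, $A=-f''/(f')^2$ and all derivatives of $A$ with respect to $w$. So $A$ satisfies a nontrivial differential equation over $\C[w]$. This equation is unchanged by affine transformations of $z$, and therefore passes to the limit functions. Thus $\cH$ is differentially algebraic.

A partition of $\cK$ into two closed invariant sets would induce a partition of $\cH$ into two closed sets. Hence $\cK$ is connected. By the Proposition with $Y=\Ch$, it contains exactly one finite orbit. This is the assertion of the theorem. \qed

\subsection{Proof of Theorem \ref{main}}

Let $V$ contain the critical values of $f$. We keep the notation of the previous proof. Let $O\subset\cK$ be the finite orbit and $\varphi\in O$. Take $Y=\C/G_\varphi$, with the map $R:Y\to\Ch$.

Two $w_0$-points of $\varphi$ give the same element of $\cK$ exactly when they are equivalent under $G_\varphi$. So the orbit $O_1$ of $(\varphi,\pi(0))$ in $\cK_Y$ projects bijectively onto $O$. Let $\cZ_1$ be the component of $\cK_Y$ that contains $O_1$. It is open and closed, so the number of its points over a point of $\cK$ is constant. Its points over $O$ have finite orbits, and therefore lie in $O_1$ by the Proposition. Hence $\cZ_1$ is the graph of a continuous equivariant map $\cK\to R^{-1}(w_0)$.

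As $a\to\infty$ through the $w_0$-points of $f$, the functions $f(a+z/f'(a))$ approach $\cK$. The map just found is locally constant, so it attaches a label in $R^{-1}(w_0)$ to each large $w_0$-point. The labels at the two ends of a lifted generator correspond under the monodromy of $R$. Each distant face of the lifted bouquet is a disc containing one point of $f^{-1}(V)$. So the labels define a holomorphic map $u$ from a punctured neighbourhood of $\infty$ to $Y$, with $R\circ u=f$. Write $u=\pi(\zeta)$ locally, and put $h=(\zeta')^q$.

By Lemma \ref{geom}(i) and the definition of $\cY_\beta$, the number of $w_0$-points in $D(0,r)$ is comparable to $r^{2+2\beta}$. In particular $T(r,f)\ge cr^{2+2\beta}$. Only $O(r^{1+\beta})$ of these points are joined by an edge to a point outside the disc. So every weak limit of the normalized counting measures of the labelled points is an invariant measure on $\cZ_1$. By the Proposition it is carried by $O_1$.

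The zeros and poles of $h$ are the points where the local degrees of $f$ and $\varphi$ differ. They have bounded multiplicities, and by Lemma \ref{geom}(ii) there are none in the faces at a labelled point close to $O_1$. Hence $h$ has $o(r^{2+2\beta})$ poles in $D(0,r)$. Moreover, in terms of spherical derivatives,
$$|\zeta'|=\frac{f^\#(z)}{\varphi^\#(\zeta)}\le\frac{C|z|^\beta}{\dist(f,V)}.$$
By Lemma \ref{geom}(i), the mean of $\log^+|h|$ over $r<|z|<2r$ is $O(\log r)$. Averaging the Nevanlinna characteristic, taken for a neighbourhood of $\infty$, we obtain
$$T(r,h)=o(r^{2+2\beta})=o(T(r,f)).$$

The same estimate holds for every element of $\C(h,h',\dots)$, so $f$ is transcendental over this field. Since $b=-h'/(qh\zeta')$, the field $L$ is algebraic over it. Thus $\zeta$ splits $A$. By Lemma \ref{descent}, $u$ and $h$ extend to the whole plane, which proves \eqref{form}. The function $h$ is algebraic over $\C(f,f')$, so it is differentially algebraic.

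If $q=1$, then $u$ maps $\C$ into a torus, so $\zeta$ and $h$ are entire. The bound for the mean of $\log^+|h|$ shows that $h$ is a polynomial.

If $q\ge2$, then $v=\pi(\zeta)$ satisfies $(dv/d\zeta)^q=P(v)$ and $S(v,\zeta)^p=R_0(v)$. The chain rules
$$u'=\frac{dv}{d\zeta}\,\zeta',\qquad S(u,z)=S(v,\zeta)(\zeta')^2+S(\zeta,z)$$
give \eqref{concl}. Here $2p/q$ is an integer, and
$$Q=\frac1q\left(\frac{h'}h\right)'-\frac1{2q^2}\left(\frac{h'}h\right)^2$$
satisfies $T(r,Q)=o(T(r,f))$. \qed

\subsection{Proof of Theorem \ref{half}}

Let $\zeta=\psi^{-1}$ and $h=(\zeta')^q$, with $q$ determined by $G_\varphi$. By Koebe's distortion theorem, $1/\psi'$ and all derivatives of $\psi$ grow at most polynomially in a smaller half-plane $H$. So every polynomial in $h,h',\dots$, composed with $\psi$, is a holomorphic function of bounded type in $H$.

Suppose that $f$ is algebraic over $\C(h,h',\dots)$. Expand a minimal relation in powers of $f-w_0$, for any $w_0\in\C$. Its constant term gives a nonzero function of bounded type in $H$ that vanishes at all $w_0$-points of $\varphi$ in $H$. These points include the part of a translated lattice lying in $H$, so they violate the Blaschke condition.

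Hence $f$ is transcendental over $\C(h,h',\dots)$, and $\zeta$ splits $A$. Lemma \ref{descent} gives the global representation. If a second elliptic function $\varphi_1$ has the same property, continue the corresponding branch $\zeta_1$ to a point where $\zeta$ is defined. Both branches split $A$ there. By Lemma \ref{unique} we have $\zeta=c\zeta_1+c'$, and so $\varphi_1(z)=\varphi(cz+c')$. \qed

\subsection{Examples}

We write $\wp(z;\omega_1,\omega_2)$ for the Weierstrass function with periods $\omega_1,\omega_2$.

\begin{example}
For $n\ge1$, the function $f=\wp(z^{n/2})$ belongs to $\cY_{n/2-1}$ and has at most four critical values. It satisfies $(f')^2=h\,(4f^3-g_2f-g_3)$ with $h=n^2z^{n-2}/4$.
\end{example}

\begin{example}\label{ex-trans}
The function $\wp(\arccos x;2\pi,i)$ is meromorphic in $x$; functions of this kind go back to Bank and Kaufman \cite{BK}. Put
$$f(z)=\wp(\arccos(2\cos z);2\pi,i).$$
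This function is differentially algebraic and has finitely many critical values. It has period $2\pi$, and $\arccos(2\cos z)=\pm z+\mathrm{const}+o(1)$ as $|\operatorname{Im}z|\to\infty$. So $f\in\cY_0$. Here $q=2$, and
$$h=\frac{4\sin^2z}{1-4\cos^2z}$$
is transcendental. We have $T(r,h)=O(r)$, while $f$ has order $2$.
\end{example}

\begin{example}\label{ex-hyper}
Let $\varphi=\wp(z;1,i)$ and $\varphi_1=M\circ\wp(z;1,2i)$, where $M$ is a M\"obius transformation. The line $\operatorname{Im}z=1/4$, taken modulo $1$, is mapped by $\varphi$ onto a Jordan curve. Let $D$ be the side of this curve that corresponds to the upper side of the line. Define $D_1$ in the same way for $\varphi_1$ and the lower side of the line.

Choose $M$ so that $D$ and $D_1$ have disjoint closures. To the annulus between them, attach the upper half-cylinder by $\varphi$ and the lower half-cylinder by $\varphi_1$. The resulting surface is conformally equivalent to $\C/\mathbb Z$, and it defines a function $f\in\cY_0$ with finitely many critical values. Translates of both $\varphi$ and $\varphi_1$ are limit functions of $f$, and their period lattices are not similar. By Theorem \ref{limit} or Theorem \ref{half}, $f$ is hypertranscendental.
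\end{example}

\begin{example}\label{ex-inf}
The function
$$f(z)=\wp(z;1,i)+\wp(z-\tfrac12;1,\sqrt2\,i)$$
is differentially algebraic. It belongs to $\cY_0$, because the poles of the two summands stay apart. In every limit function the poles have spacing $1$ on some vertical lines and spacing $\sqrt2$ on the others, so no limit function is elliptic. Thus the hypothesis on critical values cannot be omitted.
\end{example}

\end{document}
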